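\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=2.8cm,bottom=2.9cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Pdb}{\mathbb{P}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Np}{\mathcal{N}_p}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title[Hyperbolic groups and $p$-completely bounded multipliers]
{A critical exponent for the $p$-completely bounded multipliers
of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

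\begin{document}

\begin{abstract}
Let $\Lambda_p(\Gamma)$ be the $L^p$ Cowling--Haagerup constant of a group
$\Gamma$, that is, the best bound for an approximate identity of the
Fig\`a-Talamanca--Herz algebra $A_p(\Gamma)$ in the $p$-completely bounded
multiplier norm. We prove that every hyperbolic group satisfies
$\Lambda_p(\Gamma)=1$ for all large $p$. This includes the cocompact lattices
of $Sp(n,1)$, for which $\Lambda_2=2n-1$. Next we prove that an infinite group
with property (T) satisfies $\Lambda_p(\Gamma)>1$ for all $p$ near $2$. An
infinite hyperbolic group with property (T) therefore has a critical exponent
in $(2,\infty)$, and random groups show that this exponent can be arbitrarily
large. As a result, $p$-weak amenability defines infinitely many distinct
classes of finitely generated groups as $p$ runs through $(2,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

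Let $\Gamma$ be a countable group, let $1<p<\infty$ and let $p'$ be the
conjugate exponent. A function $u\colon\Gamma\to\Cdb$ is a $p$-completely
bounded multiplier of the Fig\`a-Talamanca--Herz algebra $A_p(\Gamma)$
precisely when it can be written as
\begin{equation}\label{Fact}
u(x^{-1}y)=\langle\alpha(x),\beta(y)\rangle,\qquad x,y\in\Gamma,
\end{equation}
for bounded maps $\alpha\colon\Gamma\to L^p(\Omega)$ and
$\beta\colon\Gamma\to L^{p'}(\Omega)$, see \cite{Herz2,Daws}. Its norm
$\norm{u}_{M_p}$ is the least possible value of
$\norm{\alpha}_\infty\norm{\beta}_\infty$. We let $\Lambda_p(\Gamma)$ be the
infimum of all $C$ such that $1$ is a pointwise limit of finitely supported
functions $u$ with $\norm{u}_{M_p}\leq C$. Following An, Lee and Ruan
\cite{ALR}, $\Gamma$ is called $p$-weakly amenable if
$\Lambda_p(\Gamma)<\infty$. One has $\Lambda_p=\Lambda_{p'}\geq1$, and
$\Lambda_p$ is a nonincreasing function of $p^*=\max(p,p')$.

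Our starting point is the paper \cite{ALZ} of Arnold, Le Merdy and Zadeh. They
describe the $p$-completely bounded multipliers of Hankel operators on $\ell^p$
and on $L^p(\Rdb_+)$ by a factorisation of the form (\ref{Fact}). They also
approximate any Hankel operator by combinations of elementary ones. On $\ell^p$
this is done with the Fej\'er multipliers, which are finitely supported and
contractive. These theorems take the same form for every $p$, and one may ask
how much of the theory of such multipliers really depends on $p$. We study this
question for the existence of Fej\'er type multipliers on a group, which is what
$\Lambda_p$ measures.

For $p=2$, $\Lambda_p$ is the classical Cowling--Haagerup constant. It equals
$1$ for amenable groups and for free groups, it equals $2n-1$ for the lattices
of $Sp(n,1)$ by \cite{CH}, and it is finite for all hyperbolic groups by
\cite{Oz1}. These results bound $\Lambda_p$ from above for all $p$. In the other
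direction, Vergara \cite{Ver} showed that simple Lie groups of higher rank with
finite centre, and their lattices, fail the $p$-approximation property for every
$p$. They are therefore never $p$-weakly amenable. We refer to
\cite[Section 3]{DS} for the problem of the dependence on $p$, and to
\cite{Chung} for recent work on these properties. To our knowledge, no group was
known to be $q$-weakly amenable and not $p$-weakly amenable with
$2<p<q<\infty$.

Our main result is Theorem \ref{Main}: \emph{for every hyperbolic group
$\Gamma$ there is $p_0<\infty$ such that}
\begin{equation}\label{One}
\Lambda_p(\Gamma)=1\qquad\hbox{\emph{whenever}}\quad p^*\geq p_0.
\end{equation}
More precisely, we find a length function $\ell$ on $\Gamma$, equivalent to the
word length, such that $\norm{e^{-t\ell}}_{M_p}=1$ for all $t>0$. For free
groups and $p=2$ this is Haagerup's theorem \cite{Haa}. For an infinite group
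with property (T) it is impossible at $p=2$, since $e^{-t\ell}$ would be
positive definite.

We then show that the restriction on $p$ is necessary. Define the critical
exponent of $\Gamma$ by
\begin{equation}\label{pc}
p_c(\Gamma)=\inf\{p\geq2\,:\,\Lambda_p(\Gamma)=1\}.
\end{equation}
By Theorem \ref{Kazhdan}, every infinite group with property (T) has
$p_c(\Gamma)>2$. Hence \emph{every infinite hyperbolic group with property (T)
satisfies}
$$
2<p_c(\Gamma)<\infty.
$$
By Theorem \ref{Random}, these exponents are unbounded. Passing to wreath
products with $\Zdb$, we obtain Theorem \ref{Hierarchy}: \emph{there are numbers
$2<p_1<p_2<\cdots$ tending to infinity and finitely generated groups $G_k$ such
that $G_k$ is $p$-weakly amenable if $p^*>p_k$ and is not if $p^*<p_k$.}

Statement (\ref{One}) is reminiscent of Yu's theorem \cite{Yu} that hyperbolic
groups act properly on $\ell^p$ for large $p$, but our proof uses no affine
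action. We approximate the metric of $\Gamma$, up to a bounded error, by a
kernel of negative type which is not invariant. We then show that for large $p$
the error can be absorbed without any increase of the multiplier norm. Several
tools are borrowed. Lemma \ref{Bregman} is an $L^p$ form of the Fock space proof
of Schoenberg's theorem, and Lemma \ref{Cuts} (2) is a two-point computation in
the spirit of \cite{Wei}. The random partitions are a simplified form of those
in \cite{CKR}. Holomorphic families of multipliers are used as in
\cite{PS,Oz1}. The lower bounds feed the algebraic identities behind the
criteria of \.Zuk \cite{Zuk} and Ozawa \cite{Oz2} for property (T) into a
martingale transform. Two-sided spectral gaps of links were applied to actions
on $L^p$-spaces in \cite{dLdS}.

Section 2 gathers the background. Section 3 deals with kernels on a finite set,
where the role of a large exponent is easiest to see. Section 4 contains the
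proof of (\ref{One}). The lower bounds and their consequences are in Section 5.

\section{Preliminaries}

Scalars are complex, duality brackets are bilinear, and groups and index sets
are countable. We write $(e_x)_{x\in X}$ for the unit vectors of $\ell^p_X$. The
following theorem is due to Herz \cite{Herz2}, see also
\cite[Chapter 5]{Pis}.

\begin{thm}\label{Herz}
For $\varphi\colon X\times X\to\Cdb$ and $C\geq0$, the following two conditions
are equivalent.
\begin{itemize}
\item[(i)] For every contraction $T$ on $\ell^p_X$ and all finitely supported
$f,f'$ with $\norm{f}_p\leq1$ and $\norm{f'}_{p'}\leq1$,
$$
\Bigl\vert\sum_{x,y}\varphi(x,y)\langle Te_x,e_y\rangle f(x)f'(y)\Bigr\vert
\leq C.
$$
\item[(ii)] There are maps $\alpha\colon X\to L^p(\Omega)$ and
$\beta\colon X\to L^{p'}(\Omega)$, for some measure space $\Omega$, with
$\norm{\alpha}_\infty\norm{\beta}_\infty\leq C$ and
$\varphi(x,y)=\langle\alpha(x),\beta(y)\rangle$.
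\end{itemize}
\end{thm}

Let $\gamma_p(\varphi)$ be the least such $C$. This norm dominates the supremum
norm and is submultiplicative for the pointwise product. By (i), it is the
supremum of the norms of the restrictions of $\varphi$ to finite subsets of $X$,
and its unit ball is closed under pointwise limits. By (ii), it does not
increase when $\varphi$ is pulled back by a map $X'\to X$.

Transposing $\varphi$ exchanges $\gamma_p$ and $\gamma_{p'}$. If
$2\leq p\leq q$, then $L^{p'}$-spaces embed isometrically into $L^{q'}$-spaces
\cite{Herz1}, so the Hahn--Banach theorem gives $\gamma_q\leq\gamma_p$. This
explains the symmetry and the monotonicity of $\Lambda_p$. It also shows that
$\Lambda_p$ does not depend on the conventions chosen for $A_p(\Gamma)$.

Let $M_p(\Gamma)$ be the Banach algebra of all $u$ for which
$\norm{u}_{M_p}=\gamma_p\bigl((x,y)\mapsto u(x^{-1}y)\bigr)$ is finite. Left and
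right translations are isometries of $M_p(\Gamma)$, and
$\norm{u}_{M_p}\leq\norm{u}_1$. For $\xi$ in the group ring $\Cdb[\Gamma]$, we
put $\langle u,\xi\rangle=\sum_gu(g)\xi(g)$. The next lemma is proved as in the
case $p=2$ (see \cite{CH} for products).

\begin{lem}\label{Permanence}
\
\begin{itemize}
\item[(1)] If $H$ is a subgroup of $G$, then $\Lambda_p(H)\leq\Lambda_p(G)$. If
$G$ is an increasing union of subgroups $G_n$, then
$\Lambda_p(G)=\sup_n\Lambda_p(G_n)$.
\item[(2)] $\Lambda_p(G\times H)=\Lambda_p(G)\Lambda_p(H)$.
\item[(3)] $\Lambda_p(H\rtimes\Zdb)=\Lambda_p(H)$ for any action of $\Zdb$ on
$H$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Restriction to $H$ is contractive. So is extension by zero: if
$x=\tau(x)h(x)$ with $\tau(x)$ a coset representative and $h(x)\in H$, the
extended kernel is $1_{\{\tau(x)=\tau(y)\}}\,u(h(x)^{-1}h(y))$.

(2) Products of multipliers give the inequality $\leq$. For the converse, let
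$0<c<\Lambda_p(G)$ and $0<c'<\Lambda_p(H)$. By the Hahn--Banach theorem in
$\Cdb^G$, there is $\xi\in\Cdb[G]$ with $\langle1,\xi\rangle=1$ and
$\vert\langle u,\xi\rangle\vert\leq\norm{u}_{M_p}/c$ for all finitely supported
$u$. Choose $\eta\in\Cdb[H]$ in the same way for $c'$.

Let $w$ be finitely supported on $G\times H$, with an optimal factorisation
$(\alpha,\beta)$, and put $u(g)=\langle w(g,\cdot),\eta\rangle$. Given $T,f,f'$
as in Theorem \ref{Herz} (i) with $X=G$, set
$$
v(h)=\sum_{x,y\in G}w(x^{-1}y,h)\langle Te_x,e_y\rangle f(x)f'(y).
$$
Then $v$ is finitely supported and
$$
v(h^{-1}h')=\bigl\langle (T\otimes I)\bigl(f(x)\alpha(x,h)\bigr)_x,\,
\bigl(f'(y)\beta(y,h')\bigr)_y\bigr\rangle,
$$
so $\norm{v}_{M_p}\leq\norm{w}_{M_p}$. The sum in Theorem \ref{Herz} (i) for the
kernel of $u$ equals $\langle v,\eta\rangle$. Hence
$\norm{u}_{M_p}\leq\norm{w}_{M_p}/c'$ and
$\vert\langle w,\xi\otimes\eta\rangle\vert\leq\norm{w}_{M_p}/(cc')$. Letting $w$
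tend to $1$ gives $\Lambda_p(G\times H)\geq cc'$.

(3) Let $\tau$ be the automorphism defining the action and put
$I_k=\{k,\ldots,k+n-1\}$. For a finitely supported $u$ on $H$, let
$v(h,k)=\frac1n\sum_{i\in I_0\cap I_k}u(\tau^{-i}h)$. This function is finitely
supported, and
$$
v\bigl((h,k)^{-1}(h',k')\bigr)=\frac1n\sum_{i\in\Zdb}1_{I_k}(i)1_{I_{k'}}(i)\,
u\bigl((\tau^{-i}h)^{-1}\tau^{-i}h'\bigr).
$$
An $\ell^p$-sum of factorisations gives $\norm{v}_{M_p}\leq\norm{u}_{M_p}$. Let
$u\to1$, then $n\to\infty$, and use (1) for the reverse inequality.
\end{proof}

We need one fact about hyperbolic groups.

\begin{thm}\label{Metric}
A non-elementary hyperbolic group $\Gamma$ carries a left invariant metric
$\rho$, quasi-isometric to the word metrics, with the following properties. Put
$\vert x\vert=\rho(e,x)$ and
$(x\vert y)=\frac12\bigl(\vert x\vert+\vert y\vert-\rho(x,y)\bigr)$.
\begin{itemize}
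\item[(1)] $e^{-(x\vert y)}\leq e^{-(x\vert z)}+e^{-(z\vert y)}$ for all
$x,y,z\in\Gamma$.
\item[(2)] There is $C\geq0$ such that for all $x\in\Gamma$ and
$0\leq h\leq\vert x\vert$, some $x'\in\Gamma$ satisfies
$\vert x'\vert\leq h+C$ and $(x\vert x')\geq h-C$.
\end{itemize}
\end{thm}

One may take a small multiple of the Green metric of a simple random walk.
Property (1) is then the strong hyperbolicity theorem of Nica and \v Spakula
\cite{NS}. The quasi-isometry is proved in \cite{BHM}. For (2), choose $x'$ on a
word geodesic from $e$ to $x$ with $\vert x'\vert$ close to $h$. By Ancona's
inequality (see \cite{BHM}), $\vert x'\vert+\rho(x',x)-\vert x\vert$ is
uniformly bounded.

We shall also use Burkholder's martingale version of Rosenthal's inequality
\cite{Bur}. For $2\leq p<\infty$ and any finite martingale difference sequence
$(d_j)$ with respect to a filtration $(\mathcal F_j)$,
\begin{equation}\label{Burk}
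\Bigl\Vert\sum_jd_j\Bigr\Vert_p\ \approx\
\Bigl\Vert\Bigl(\sum_j\Edb\bigl(\vert d_j\vert^2\,\vert\,\mathcal F_{j-1}\bigr)
\Bigr)^{\frac12}\Bigr\Vert_p+\Bigl(\sum_j\norm{d_j}_p^p\Bigr)^{\frac1p},
\end{equation}
with constants depending only on $p$.

\section{Kernels on finite sets and their exponentials}

\begin{dfn}
For a set $X$, let $\Np(X)$ be the set of all $\psi\colon X\times X\to\Cdb$ such
that $\gamma_p(e^{-t\psi})\leq1$ for every $t>0$.
\end{dfn}

By the properties of $\gamma_p$ listed above, $\Np(X)$ is a convex cone which is
closed under pointwise limits and stable under pull-backs. Membership can be
tested on finite subsets of $X$. For $z\in\Cdb$ we write
$z^\sharp=\overline z\vert z\vert^{p-2}$, with $0^\sharp=0$.

\begin{lem}\label{Bregman}
For any $a\colon X\to\Cdb$, the kernel
$$
D_a(x,y)=\frac1p\vert a(x)\vert^p+\frac1{p'}\vert a(y)\vert^p-a(x)a(y)^\sharp
$$
belongs to $\Np(X)$. It vanishes when $a(x)=a(y)$.
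\end{lem}

\begin{proof}
Fix $t>0$ and give $n\in\Ndb=\{0,1,\ldots\}$ the mass $t^n/n!$. The sequences
$(a(x)^n)_n$ and $((a(y)^\sharp)^n)_n$ have norms $e^{t\vert a(x)\vert^p/p}$ in
$L^p$ and $e^{t\vert a(y)\vert^p/p'}$ in $L^{p'}$ respectively. Their pairing is
$e^{ta(x)a(y)^\sharp}$. After normalisation they factorise $e^{-tD_a}$. The last
assertion follows from $zz^\sharp=\vert z\vert^p$.
\end{proof}

In the rest of this section $S$ is a finite set. Given
$m\colon S\to[0,\infty)$, we define three kernels which vanish on the diagonal
and are given for $s\neq s'$ by
$$
B^+_m(s,s')=\frac{m(s)}p+\frac{m(s')}{p'},\qquad
B^-_m(s,s')=\frac{m(s)}{p'}+\frac{m(s')}p,\qquad
B_m(s,s')=m(s)+m(s').
$$

\begin{lem}\label{Cuts}
\
\begin{itemize}
\item[(1)] $B_m^+$ and $B_m^-$ belong to $\Np(S)$.
\item[(2)] If $p\geq4$ and $\vert{\rm Im}\,z\vert\leq\frac13{\rm Re}\,z$, then
$zB_m\in\Np(S)$.
\end{itemize}
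\end{lem}

\begin{proof}
By linearity in $m$, we may assume that $m$ is the indicator function of a point
$v$. Then $B_m^+=D_m$ and $B_m^-=D_{1-m}$, which gives (1).

For (2), let $\zeta=\pm i/2$. Let $a$ be equal to $\zeta$ at $v$ and to $1$
elsewhere, and let $a'$ be equal to $1$ at $v$ and to $\zeta$ elsewhere. Then
$$
D_a+D_{a'}=\bigl(1+\vert\zeta\vert^p-\zeta-\zeta^\sharp\bigr)B_m
=\Bigl(1+2^{-p}\mp\frac i2\bigl(1-2^{2-p}\bigr)\Bigr)B_m.
$$
For $p\geq4$, these two conjugate coefficients have real part at most $17/16$
and imaginary part at least $3/8$ in modulus. The convex cone they generate
therefore contains $z$.
\end{proof}

The next result says that for large $p$, the kernel $B_m$ lies well inside
$\Np(S)$. The perturbation $F$ need not be real or symmetric, and its rows are
controlled only through a high power of its entries.

\begin{thm}\label{Perturb}
Let $m\colon S\to(0,1]$ and let $\omega\colon S\times S\to[0,1]$ be symmetric
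and zero on the diagonal. Let $\kappa,M>0$ and assume that for all
$s,s',v\in S$ with $s\neq s'$,
\begin{equation}\label{Hyp}
\omega(s,v)\leq m(s)^2,\qquad
\omega(s,v)\omega(s',v)\leq2\omega(s,s'),\qquad
\sum_{v'\in S}\omega(s,v')^\kappa\leq M.
\end{equation}
If $p\geq2\kappa+3$ and $2^p\geq8(1+M)$, then $4B_m+F\in\Np(S)$ for every kernel
$F$ with $\vert F\vert\leq\omega/2$.
\end{thm}

\begin{proof}
Put $A(s,v)=-F(s,v)/m(v)$, so that $A(v,v)=0$. Since
$m(v)\geq\omega(s,v)^{1/2}$, we have $\vert A\vert\leq\omega^{1/2}/2$. As
$(p-1)/2\geq\kappa+1$, this gives
\begin{equation}\label{EstA}
m(v)\vert A(s,v)\vert\leq\tfrac12\,\omega(s,v),\qquad
\vert A(s,v)\vert^{p-1}\leq2^{1-p}\omega(s,v)^{\kappa+1}.
\end{equation}
For $v\in S$, let $a_v(s)=1_{\{s=v\}}+A(s,v)$. By Lemma \ref{Bregman}, the
kernel $D=\sum_vm(v)D_{a_v}$ belongs to $\Np(S)$ and vanishes on the diagonal.

Let $n(s)=\sum_vm(v)\vert A(s,v)\vert^p$. Let $R$ be zero on the diagonal and
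given for $s\neq s'$ by
$$
R(s,s')=m(s)A(s',s)^\sharp+\sum_{v\neq s,s'}m(v)A(s,v)A(s',v)^\sharp.
$$
We have $\sum_vm(v)\vert a_v(s)\vert^p=m(s)+n(s)$. For $s\neq s'$, the term
$v=s'$ of $\sum_vm(v)a_v(s)a_v(s')^\sharp$ is $m(s')A(s,s')=-F(s,s')$, and the
other terms add up to $R(s,s')$. Hence
$$
D=B^+_{m+n}+F-R.
$$
From (\ref{Hyp}) and (\ref{EstA}) we get $n(s)\leq2^{-p}M\,m(s)\leq m(s)$, and
$$
\vert R(s,s')\vert\leq2^{1-p}\omega(s,s')
+2^{-p}\sum_v\omega(s,v)\omega(s',v)^{\kappa+1}
\leq2^{1-p}(1+M)\,\omega(s,s')\leq\tfrac14\,\omega(s,s').
$$
By Lemma \ref{Cuts} (1),
$$
2B_m+F-R=D+B^+_{m-n}+2B^-_m\in\Np(S).
$$

The kernel $2R$ satisfies the same bound as $F$, so we can iterate. This yields
kernels $F_0=F,F_1,F_2,\ldots$ with $\vert F_j\vert\leq\omega/2$ and
$2B_m+F_j-\frac12F_{j+1}\in\Np(S)$. Multiplying by $2^{-j}$ and summing over
$j\geq0$, we obtain $4B_m+F\in\Np(S)$.
\end{proof}

\section{Multipliers on hyperbolic groups}

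A subset of a metric space is $t$-separated if its distinct points are at
distance at least $t$. Given $N,d\geq1$, we call a metric space
$(N,d)$-doubling if for all $t>0$ and $\tau\geq1$, every $t$-separated subset of
a closed ball of radius $\tau t$ has at most $N\tau^d$ points. This property
passes to subspaces. The main step of the proof is the following statement, in
which no group appears.

\begin{prop}\label{Log}
For all $N,d\geq1$ there are $a>0$ and $p_0<\infty$ with the following property.
Let $(X,\sigma)$ be an $(N,d)$-doubling metric space and let
$r\colon X\to(0,\infty)$ satisfy $r(x)\leq\sigma(x,y)$ whenever $y\neq x$. Put
$\psi(x,x)=0$ and
$$
\psi(x,y)=a+\log\frac{\sigma(x,y)^2}{r(x)r(y)},\qquad x\neq y.
$$
Then $z\psi\in\Np(X)$ for all $p\geq p_0$ and all $z\in\Cdb$ with
$\vert z-1\vert\leq1/8$.
\end{prop}

\begin{proof}
We set
$$
L=8N2^d,\quad b=e^{512L},\quad a=4+2\log b,\quad
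\kappa=2d+1,\quad M=N^2b^d2^{8d+2},
$$
and we choose $p_0\geq2\kappa+3$ with $2^{p_0}\geq8(1+M)$. Let $p\geq p_0$. We
may assume that $X$ is finite, and we fix a total order on $X$.

\smallskip
\emph{Step 1. Random partitions.}
For $t>0$, let $Y_t$ be the maximal $t/4$-separated subset of $X$ obtained by
selecting points greedily in the given order. It is a piecewise constant
function of $t$. Let $\theta$ be uniformly distributed in $[\frac14,\frac12]$,
and let $c_t(x)$ be the first point $v\in Y_t$ with $\sigma(x,v)\leq\theta t$.
Thus $\sigma(x,c_t(x))\leq t/2$.

If $c_t(x)\neq c_t(y)$, then the earlier of these two points lies within
$\theta t$ of exactly one of $x,y$. At most $2N2^d$ points of $Y_t$ lie within
$t/2$ of $x$ or of $y$. Each of them has this property with probability at most
$4\sigma(x,y)/t$. Therefore $\Pdb(c_t(x)\neq c_t(y))\leq L\sigma(x,y)/t$.

Let $\mathcal P_t$ be the partition of $X$ into the level sets of the map
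$x\mapsto(c_t(x),c_{bt}(x))$. Its cells have diameter at most $t$. Let
$\pi_t(x,y)$ be the probability that $x$ and $y$ lie in different cells. Then
$\pi_t$ is a pseudometric, and
\begin{equation}\label{pi}
\pi_t(x,y)\leq2L\,\frac{\sigma(x,y)}t,\qquad\qquad
\pi_t(x,y)=1\quad\hbox{if}\ t<\sigma(x,y).
\end{equation}

\smallskip
\emph{Step 2. An approximation of $\psi$.}
Put $m_t(x)=\min\bigl(1,bt/r(x)\bigr)^{1/2}$. If the cell of $x$ contains
another point, then $r(x)\leq t$ and $m_t(x)=1$. So $m_t$ is constant on the
cells of $\mathcal P_t$. Let $B_t(x,y)$ be equal to $m_t(x)+m_t(y)$ if $x$ and
$y$ lie in different cells, and to $0$ otherwise. Define
$$
\psi_0=\int_0^\infty\Edb(B_t)\,\frac{dt}t,\qquad\qquad
E(x,y)=2\int_{\sigma(x,y)}^\infty\pi_t(x,y)\,\frac{dt}t\quad(x\neq y),
$$
and $E(x,x)=0$. For $x\neq y$ we have $r(x),r(y)\leq\sigma(x,y)$. Hence
$m_t(x)=m_t(y)=1$ for $t\geq\sigma(x,y)$, and
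$$
\int_0^{\sigma(x,y)}m_t(x)\,\frac{dt}t=2+\log\frac{b\,\sigma(x,y)}{r(x)}.
$$
Together with (\ref{pi}) and the definition of $a$, this gives
\begin{equation}\label{Split}
\psi=\psi_0-E.
\end{equation}
Each $B_t$ is the pull-back of a kernel $B_m$ of Section 3. Since $\Np(X)$ is a
closed convex cone in a finite dimensional space, Lemma \ref{Cuts} (2) yields
\begin{equation}\label{Sector}
w\psi_0\in\Np(X)\qquad\hbox{if}\quad
\vert{\rm Im}\,w\vert\leq\tfrac13{\rm Re}\,w.
\end{equation}

\smallskip
\emph{Step 3. Regularity of the error.}
By (\ref{pi}), $0\leq E\leq4L$. We claim that if $x\neq y$ and
$\delta=\sigma(x,x')+\sigma(y,y')$, then
\begin{equation}\label{Lip}
\vert E(x,y)-E(x',y')\vert\leq8L\,\frac{\delta}{\sigma(x,y)}.
\end{equation}
This is clear if $\delta>\sigma(x,y)/2$. Otherwise $x'\neq y'$, and
$$
\Bigl\vert\log\frac{\sigma(x',y')}{\sigma(x,y)}\Bigr\vert
\leq\frac{2\delta}{\sigma(x,y)},\qquad\qquad
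\vert\pi_t(x,y)-\pi_t(x',y')\vert\leq\frac{2L\delta}t.
$$
In the definition of $E$, changing the integrand thus costs at most
$4L\delta/\sigma(x,y)$. Changing the lower limit then costs at most
$4\delta/\sigma(x,y)$. This proves (\ref{Lip}).

Now let $E_t(x,y)=E(c_t(x),c_t(y))$ and $F_t=E_t-E_{bt}$. The value $F_t(x,y)$
depends only on the cells of $x$ and $y$ in $\mathcal P_t$, and it is zero if
these cells coincide. Comparing $E_t$ and $E_{bt}$ with $E$ by (\ref{Lip}), and
using $0\leq E\leq4L$, we obtain
\begin{equation}\label{EstF}
\vert F_t(x,y)\vert\leq16L\min\Bigl(1,\frac{bt}{\sigma(x,y)}\Bigr),
\qquad x\neq y.
\end{equation}
Since $X$ is finite, $E_t=E$ for small $t$ and $E_t=0$ for large $t$, uniformly
in $\theta$. Hence
\begin{equation}\label{Frullani}
\int_0^\infty F_t\,\frac{dt}t=(\log b)\,E.
\end{equation}

\smallskip
\emph{Step 4. Absorption of the error.}
Fix $t$ and $\theta$, and let $S\subset X$ contain exactly one point of each
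cell of $\mathcal P_t$. Put $\omega(s,s)=0$ and
$\omega(s,v)=\min\bigl(1,bt/\sigma(s,v)\bigr)$ for $s\neq v$. We check
(\ref{Hyp}) with $m=m_t$.

The first condition follows from $r(s)\leq\sigma(s,v)$. The second holds because
one of $\sigma(s,v)$ and $\sigma(s',v)$ is at least $\sigma(s,s')/2$. For the
third, let $j\geq0$ and let $v\in S$ satisfy $\sigma(s,v)\leq2^jbt$. Then $v$ is
determined by the points $c_t(v)\in Y_t$ and $c_{bt}(v)\in Y_{bt}$, which both
lie within $2^{j+1}bt$ of $s$. So there are at most
$N(2^{j+3}b)^d\cdot N(2^{j+3})^d$ such points $v$. Consequently,
$$
\sum_{v\in S}\omega(s,v)^\kappa
\leq\sum_{j\geq0}N^2b^d\,2^{(2j+6)d}\,2^{-(j-1)\kappa}=M.
$$

By (\ref{EstF}) and Theorem \ref{Perturb}, after pulling back from $S$ to $X$,
$$
4B_t+\frac{\zeta}{32L}\,F_t\in\Np(X),\qquad\vert\zeta\vert\leq1.
$$
We integrate in $\theta$ and $t$ and divide by $8$. By (\ref{Frullani}) and the
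equality $\log b=512L$, we get $\frac12\psi_0+2\zeta E\in\Np(X)$ for
$\vert\zeta\vert\leq1$. If $\vert z-1\vert\leq1/8$, then (\ref{Split}) gives
$$
z\psi=\bigl(z-\tfrac12\bigr)\psi_0+\bigl(\tfrac12\psi_0-zE\bigr).
$$
The first term is in $\Np(X)$ by (\ref{Sector}), and we have just seen that the
second is too.
\end{proof}

\begin{lem}\label{Visual}
Let $\Gamma$ and $\rho$ be as in Theorem \ref{Metric}. Put $\sigma(x,x)=0$ and
$\sigma(x,y)=e^{-(x\vert y)}$ for $x\neq y$. Then $(\Gamma,\sigma)$ is an
$(N,d)$-doubling metric space for some $N,d\geq1$.
\end{lem}

\begin{proof}
By Theorem \ref{Metric} (1), $\sigma$ is a metric, and $\sigma\leq1$. It
suffices to find $N_0\geq2$ such that every closed ball $Z$ of radius $R\leq1$
is covered by $N_0$ closed balls of radius $R/2$. Iteration then gives the
result with $N=N_0^2$ and $d=\log_2N_0$.

Let $x_0$ be the centre of $Z$ and let $l=-\log R$. We may assume that
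$Z\neq\{x_0\}$. Since $(x\vert y)\leq\min(\vert x\vert,\vert y\vert)$, all
$x\in Z$ satisfy $\vert x\vert\geq l$ and $(x\vert x_0)\geq l$. Let $h=l+C+1$.
For $x\in Z$, put $x'=x$ if $\vert x\vert\leq h$, and otherwise let $x'$ be
given by Theorem \ref{Metric} (2). In both cases,
$$
\vert x'\vert\leq h+C,\qquad (x\vert x')\geq l,\qquad\sigma(x,x')\leq R/2.
$$
Two applications of Theorem \ref{Metric} (1) give
$e^{-(x'\vert x_0')}\leq3R$. Hence
$$
\rho(x',x_0')=\vert x'\vert+\vert x_0'\vert-2(x'\vert x_0')\leq4C+2+2\log3.
$$
The balls of $\rho$ are finite and $\rho$ is left invariant, so the number of
points $x'$ is bounded independently of $Z$.
\end{proof}

\begin{thm}\label{Main}
Let $\Gamma$ be a hyperbolic group. There is $p_0<\infty$ such that
$\Lambda_p(\Gamma)=1$ whenever $p^*\geq p_0$.

If $\Gamma$ is non-elementary, there is also $a>0$ such that the length function
defined by $\ell(e)=0$ and $\ell(g)=\vert g\vert+a$ for $g\neq e$ satisfies
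$\norm{e^{-t\ell}}_{M_p}=1$ for all $t>0$ and all such $p$.
\end{thm}

\begin{proof}
Elementary hyperbolic groups are amenable, so we assume that $\Gamma$ is
non-elementary. Apply Proposition \ref{Log} to the metric $\sigma$ of Lemma
\ref{Visual} and to $r(x)=e^{-\vert x\vert}$. This is allowed because
$(x\vert y)\leq\vert x\vert$. For $x\neq y$,
$$
\log\frac{\sigma(x,y)^2}{r(x)r(y)}
=\vert x\vert+\vert y\vert-2(x\vert y)=\rho(x,y).
$$
Thus $\psi(x,y)=\ell(x^{-1}y)$ is invariant, although $\sigma$ and $r$ are not.
This kernel is symmetric, so it suffices to treat $p\geq p_0$. Let
$\Sigma=\{tz\,:\,t>0,\ \vert z-1\vert<1/8\}$ and $u_z=e^{-z\ell}$. Then
$$
\norm{u_z}_{M_p}\leq1,\qquad z\in\Sigma,
$$
with equality since $u_z(e)=1$.

The map $z\mapsto u_z$ is holomorphic from $\Sigma$ into $M_p(\Gamma)$. Indeed,
the unit ball of $M_p(\Gamma)$ is absolutely convex and closed under pointwise
limits. The pointwise Taylor coefficients at any point of $\Sigma$ therefore
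satisfy Cauchy's estimates in norm, and the Taylor series converges in norm.

Let $\mathcal I$ be the closure in $M_p(\Gamma)$ of the finitely supported
functions. It contains $\ell^1(\Gamma)$. Since $\rho$ is quasi-isometric to a
word metric, $u_z\in\ell^1(\Gamma)$ when ${\rm Re}\,z$ is large. By the identity
theorem, applied in $M_p(\Gamma)/\mathcal I$, we have $u_z\in\mathcal I$ for all
$z\in\Sigma$. For $t>0$, choose a finitely supported $v_t$ with
$\norm{v_t-u_t}_{M_p}\leq t$. Then $\norm{v_t}_{M_p}\leq1+t$, and $v_t\to1$
pointwise as $t\to0$.
\end{proof}

\begin{rem}
Let $\Gamma$ and $p$ be as in Theorem \ref{Main}. Let $T$ be a bounded
convolution operator on $\ell^p(\Gamma)$, say
$\langle Te_x,e_y\rangle=f(x^{-1}y)$. By Theorem \ref{Herz}, the finitely
supported functions $fv_t/(1+t)$ define convolution operators of norm at most
$\norm{T}$. They converge strongly to $T$, as one checks on the unit vectors. So
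Kaplansky's density theorem holds for the group ring inside the algebra of all
convolution operators on $\ell^p(\Gamma)$. This is the counterpart for
hyperbolic groups of the Fej\'er approximation of Hankel operators in
\cite[Section 3]{ALZ}.
\end{rem}

\section{Kazhdan groups and the critical exponent}

In this section $p\geq2$. Let $(S,\nu)$ be a finite probability space without
null points, and let $\Edb$ be the projection onto the constant functions. Let
$K$ be an operator on $\Cdb^S$ with $K\Edb=\Edb K=0$, and write $\norm{K}_p$ for
its norm on $L^p(\nu)$. For $n\geq1$, consider the martingale transform
$$
K_{(n)}=\sum_{j=1}^nI^{\otimes(j-1)}\otimes K\otimes\Edb^{\otimes(n-j)}
$$
on $L^p(S^n,\nu^{\otimes n})$. Let $\tau_p(K)$ be the supremum of the norms of
these operators.

The operator $K_{(n)}$ applies $K$, in the $j$-th variable, to the $j$-th
martingale difference of a function, and the result is again a martingale
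difference. Orthogonality and (\ref{Burk}) therefore give
\begin{equation}\label{tau}
\tau_2(K)\leq\norm{K}_2,\qquad\qquad
\tau_p(K)\leq C_p\max\bigl(\norm{K}_2,\norm{K}_p\bigr),
\end{equation}
where $C_p$ depends only on $p$.

Suppose now that we are given a map $s\mapsto\overline s$ from $S$ to a group
$\Gamma$, whose distribution $\mu=\sum_s\nu(s)\overline s\in\Cdb[\Gamma]$ is
symmetric. Define the matrix $k$ of $K$ by
$\int(Kf)f'\,d\nu=\sum_{s,s'}k(s,s')f(s)f'(s')$, and put
$$
\widehat K=\sum_{s,s'}k(s,s')\,\overline s^{\,-1}\,\overline{s'}
\ \in\Cdb[\Gamma].
$$
For instance, $K=I-\Edb$ gives $\widehat K=1-\mu^2$.

\begin{prop}\label{Lower}
Assume that $\mu=\mu_0^h$, where $h\geq1$ and $\mu_0$ is a finitely supported
symmetric probability measure whose support generates an infinite group. Assume
also that $\widehat K=(1-\mu_0)Q(\mu_0)$ for a polynomial $Q$. Then
$$
\Lambda_p(\Gamma)\geq\frac{\vert Q(1)\vert}{2h\,\tau_p(K)}.
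$$
\end{prop}

\begin{proof}
Let $u\in M_p(\Gamma)$, with an optimal factorisation (\ref{Fact}). Define
$f\colon S^n\to L^p(\Omega)$ and $f'\colon S^n\to L^{p'}(\Omega)$ by
$$
f(s_1,\ldots,s_n)=\alpha(\overline{s_1}\cdots\overline{s_n}),\qquad
f'(s_1,\ldots,s_n)=\beta(\overline{s_1}\cdots\overline{s_n}).
$$
In $\int\langle(K_{(n)}\otimes I)f,f'\rangle\,d\nu^{\otimes n}$, the $j$-th term
is the expectation of
$$
\sum_{s,s'}k(s,s')\bigl\langle\alpha(x\,\overline s\,y),
\beta(x\,\overline{s'}\,y')\bigr\rangle
=\sum_{s,s'}k(s,s')\,u\bigl(y^{-1}\,\overline s^{\,-1}\,\overline{s'}\,y'\bigr),
$$
where $x,y,y'$ are independent, with distributions $\mu^{j-1}$, $\mu^{n-j}$ and
$\mu^{n-j}$. This term equals $\langle u,\mu^{n-j}\widehat K\mu^{n-j}\rangle$.
By Fubini's theorem, $K_{(n)}\otimes I$ has the same norm as $K_{(n)}$. Hence
$$
\Bigl\vert\Bigl\langle u,\sum_{j=0}^{n-1}\mu_0^{2hj}(1-\mu_0)Q(\mu_0)
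\Bigr\rangle\Bigr\vert\leq\tau_p(K)\norm{u}_{M_p}.
$$
For $0\leq i<2h$, apply this to $g\mapsto\sum_x\mu_0^i(x)u(xg)$, which is an
average of translates of $u$. Summing over $i$, we obtain
$$
\bigl\vert\bigl\langle u,(1-\mu_0^{2hn})Q(\mu_0)\bigr\rangle\bigr\vert
\leq2h\,\tau_p(K)\norm{u}_{M_p}.
$$

Convolution by $\mu_0$ is a selfadjoint contraction of $\ell^2(\Gamma)$. It has
no eigenvalue $\pm1$, since the modulus of an eigenvector would be invariant
under an infinite subgroup. So $\mu_0^n\to0$ pointwise. For finitely supported
$u$, we deduce that
$\vert\langle u,Q(\mu_0)\rangle\vert\leq2h\,\tau_p(K)\norm{u}_{M_p}$. It remains
to let $u$ tend to $1$.
\end{proof}

\begin{thm}\label{Kazhdan}
Let $\Gamma$ be an infinite group with property (T). There is $p_1>2$ such that
$\Lambda_p(\Gamma)>1$ whenever $p^*<p_1$. If $\Gamma$ is also hyperbolic, then
$2<p_c(\Gamma)<\infty$.
\end{thm}

\begin{proof}
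Let $\mu_0$ be a finitely supported symmetric probability measure whose support
contains $e$ and generates $\Gamma$. By Ozawa's theorem \cite{Oz2}, there are
$\lambda>0$ and finitely many $\xi_i\in\Rdb[\Gamma]$ such that
$$
(1-\mu_0)^2-\lambda(1-\mu_0)=\sum_i\xi_i^*\xi_i.
$$
Applying the trivial character shows that each $\xi_i$ has sum zero. Choose $h$
so large that the support $S$ of $\nu=\mu_0^h$ contains the supports of the
$\xi_i$, and put $\overline s=s$.

Let $K'$ be the operator with matrix $\sum_i\xi_i(s)\xi_i(s')$. It is positive
semidefinite on $L^2(\nu)$, it satisfies $K'\Edb=\Edb K'=0$, and
$\widehat{K'}=\sum_i\xi_i^*\xi_i$. Choose $\eta>0$ with
$\eta\norm{K'}_2\leq1$ and put $K=I-\Edb-\eta K'$. Then $\norm{K}_2\leq1$ and
$\widehat K=(1-\mu_0)Q(\mu_0)$, where
$$
Q(x)=1+x+\cdots+x^{2h-1}-\eta(1-x-\lambda),\qquad Q(1)=2h+\eta\lambda.
$$
By (\ref{tau}), $\tau_2(K)\leq1$ and $\tau_4(K)$ is finite. The Riesz--Thorin
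theorem gives $\tau_p(K)\leq\tau_4(K)^{2-4/p}$ for $2\leq p\leq4$. By
Proposition \ref{Lower},
$$
\Lambda_p(\Gamma)\geq\Bigl(1+\frac{\eta\lambda}{2h}\Bigr)\,\tau_4(K)^{4/p-2},
\qquad2\leq p\leq4.
$$
The right-hand side exceeds $1$ for $p$ close to $2$. The last assertion follows
from Theorem \ref{Main}.
\end{proof}

To obtain large critical exponents, we use \.Zuk's triangular model at density
$2/5$. Let $\Gamma_m$ be the random group with $m$ generators and
$n=\lfloor(2m-1)^{6/5}\rfloor$ relators, chosen independently and uniformly among
the cyclically reduced words of length three. With probability tending to $1$ as
$m\to\infty$, the relators are distinct and $\Gamma_m$ is infinite and
hyperbolic, see \cite{Zuk,Oll}.

\begin{thm}\label{Random}
There are constants $c_p>0$ such that, with probability tending to $1$ as
$m\to\infty$, the group $\Gamma_m$ is infinite, hyperbolic, has property (T),
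and satisfies
$$
\Lambda_p(\Gamma_m)\geq c_p\Bigl(\frac{m^{1/5}}{\log m}\Bigr)^{\frac1p},
\qquad2\leq p<\infty.
$$
In particular, the critical exponents of infinite hyperbolic groups with
property (T) are unbounded.
\end{thm}

\begin{proof}
Let $S$ be the set of the $2m$ formal generators and their inverses, and let
$\overline s$ be the image of $s$ in $\Gamma_m$. To a relator $abc$ we attach
the pairs $(a,c^{-1})$, $(b,a^{-1})$, $(c,b^{-1})$ and the three reversed pairs.
Let $W_i$ be the $S\times S$ matrix counting the six pairs of the $i$-th
relator, and let $\pi=\frac1{6n}\sum_iW_i$. This is a symmetric probability
measure on $S\times S$. Let $\nu$ be its marginal.

We first estimate the spectrum of $\pi$. Estimates of this kind are well known
(see \cite{dLdS}), and the one we need has a short proof. Let $J$ be the matrix
with all entries $1$ and let $\Pi$ be the matrix of the permutation
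$s\mapsto s^{-1}$. Let $D_i$ be the diagonal matrix of the row sums of $W_i$.
Counting the possible middle letters of a relator, we find that the mean values
of $W_i$ and $D_i$ are
$$
\frac{6\bigl((2m-2)(J-I)+\Pi\bigr)}{(2m-1)^3+1}
\qquad\hbox{and}\qquad\frac{6}{2m}\,I.
$$
Both $W_i$ and $D_i$ have norm at most $6$. The row sums of $W_i^2$ and $D_i^2$
are at most six times those of $W_i$, so their mean values have norm at most
$18/m$. By the matrix Bernstein inequality \cite{Tropp}, with probability
tending to $1$, the sums $\sum_iW_i$ and $\sum_iD_i$ are within
$O(\sqrt{(n/m)\log m}\,)$ of their mean values in operator norm. With
$\epsilon=\sqrt{m\log m/n}$, this gives
$$
\Bigl\Vert2m\,\pi-\frac J{2m}\Bigr\Vert=O(\epsilon),\qquad\qquad
\max_s\vert2m\,\nu(s)-1\vert=O(\epsilon).
$$
In particular $\nu$ has no null points for large $m$.

Let $K$ be the operator with matrix $k=\pi-\nu\otimes\nu$. Its norm on
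$L^2(\nu)$ is the norm of the matrix
$\bigl[k(s,s')/\sqrt{\nu(s)\nu(s')}\,\bigr]$, so $\norm{K}_2=O(\epsilon)$. Since
$K+\Edb$ is the Markov operator of the link of the presentation, \.Zuk's
criterion \cite{Zuk} gives property (T) once $\norm{K}_2<1/2$. We also have
$\norm{K}_\infty\leq2$. By interpolation and (\ref{tau}),
$$
\tau_p(K)\leq2C_p\norm{K}_2^{2/p}.
$$

Finally we compute $\widehat K$. For the six pairs $(s,s')$ attached to $abc$,
the first coordinates are $a^{\pm1},b^{\pm1},c^{\pm1}$. Because $abc=e$ in
$\Gamma_m$, the six elements $\overline s^{\,-1}\,\overline{s'}$ are the images
of the same six letters. Hence $\mu$ is symmetric,
$\sum\pi(s,s')\,\overline s^{\,-1}\,\overline{s'}=\mu$, and
$$
\widehat K=\mu-\mu^2.
$$
Proposition \ref{Lower} applies with $h=1$ and $Q(x)=x$, and gives
$\Lambda_p(\Gamma_m)\geq\norm{K}_2^{-2/p}/(4C_p)$. Since
$\epsilon^2=O(m^{-1/5}\log m)$, this is the required estimate. For fixed $p$,
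the lower bound exceeds $1$ when $m$ is large, and then $p_c(\Gamma_m)\geq p$.
\end{proof}

\begin{thm}\label{Hierarchy}
\
\begin{itemize}
\item[(1)] Let $\Gamma$ be an infinite hyperbolic group with property (T). The
finitely generated group $G=\Gamma\wr\Zdb$ satisfies $\Lambda_p(G)=1$ if
$p^*>p_c(\Gamma)$, and it is not $p$-weakly amenable if $p^*<p_c(\Gamma)$.
\item[(2)] There are numbers $2<p_1<p_2<\cdots$ tending to infinity and finitely
generated groups $G_k$ such that $G_k$ is $p$-weakly amenable if $p^*>p_k$ and
is not if $p^*<p_k$.
\end{itemize}
\end{thm}

\begin{proof}
We have $G=\bigl(\bigoplus_{\Zdb}\Gamma\bigr)\rtimes\Zdb$, so Lemma
\ref{Permanence} gives $\Lambda_p(G)=\sup_n\Lambda_p(\Gamma)^n$. Part (1) now
follows from (\ref{pc}) and the monotonicity of $\Lambda_p$. By Theorems
\ref{Kazhdan} and \ref{Random}, there is a sequence of infinite hyperbolic
groups with property (T) whose critical exponents lie in $(2,\infty)$ and
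increase strictly to infinity. Applying (1) to these groups gives (2).
\end{proof}

\begin{rem}

\

\smallskip
{\bf (a)\,} Let $G$ be the direct sum of a sequence of groups $\Gamma_m$ as in
Theorem \ref{Random}, with $m\to\infty$. Then $G$ is not $p$-weakly amenable for
any $p$. It is an increasing union of weakly amenable groups, so it has the
approximation property of Haagerup and Kraus \cite{HK}, and hence the
$p$-approximation property for every $p$ (see \cite{Ver}). Thus the
$p$-approximation property does not imply $p$-weak amenability for any $p$.

\smallskip
{\bf (b)\,} The analogous constant for Schur multipliers on the Schatten class
$S^p$ behaves differently. It equals $1$ for every $1<p<\infty$ as soon as the
group has the approximation property \cite[Section 3]{LS}. For those
multipliers, hyperbolic groups have no critical exponent.

\smallskip
{\bf (c)\,} Some questions remain open. The value of $p_0$ in Proposition
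\ref{Log} is explicit but certainly far from optimal, and we have not computed
$p_c(\Gamma)$ for any group with property (T). We do not know whether the
critical exponents are dense in $(2,\infty)$. This would imply that $p$-weak
amenability and $q$-weak amenability differ for all $2\leq p<q<\infty$. Finally,
our examples do not distinguish the $p$-approximation properties from one
another.
\end{rem}

\end{document}
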